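\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Homomorphisms into paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Tyomkyn~\cite{bt} showed that among the trees of order $n$ the
path has the fewest walks of a given length and the star has the most. We
replace walks by homomorphisms from an arbitrary graph $H$. We prove that every
connected graph other than $K_{1,3}$ receives at least as many homomorphisms
from $H$ as the path of the same order. The special case in which both graphs
are trees settles a conjecture of Csikv\'ari and Lin. We also determine the
connected graphs $H$ for which the star is always the maximal tree.
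\end{abstract}

\section{Introduction}
In 2010, Csikv\'ari~\cite{csik} confirmed a conjecture of Nikiforov by showing
that, among trees of order $n$, the path $P_n$ has the fewest closed walks of
any given length and the star $K_{1,n-1}$ has the most. Bollob\'as and
Tyomkyn~\cite{bt} proved the same for all walks. Both proofs use the
{\em KC-transformation}. Given a path $p_0\dots p_k$ in a tree whose interior
vertices have degree two, this operation replaces each edge $p_kv$ with
$v\ne p_{k-1}$ by $p_0v$. Every tree lies on a chain of such operations leading
from the path to the star, and no step decreases the number of walks or of
closed walks.

Walks and closed walks are homomorphisms from paths and cycles, so one may ask
what happens to $\hom(H,T)$, the number of homomorphisms from $H$ to a tree $T$,
for other graphs $H$. The strongest earlier results that we know of are due to
Csikv\'ari and Lin~\cite{cl}, and concern the case when $H$ is a tree. They
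proved that the KC-transformation does not decrease $\hom(H,T)$ if $k$ is even,
or if $H$ has at most one vertex of degree greater than two, and that it may do
so otherwise. They also proved that $\hom(H,T)\ge\hom(H,P_n)$ for every tree $T$
of order $n$, unless $n$ is even and $T$ is the {\em fork} $Y_n$, obtained from
$P_{n-1}$ by duplicating an endvertex. The fork $Y_4=K_{1,3}$ is a true
exception, and they conjectured that there are no others.

Here we prove this conjecture, and remove the hypothesis that $H$ is a tree.
Our main result, Theorem~\ref{thm:main}, states that
\[
\hom(H,G)\ge \hom(H,P_n)
\]
for {\em every} graph $H$ and every connected graph $G\ne K_{1,3}$ of order $n$.
If $H$ is bipartite and has a vertex of degree at least two, equality holds only
for $G=P_n$. On the way we show that the KC-transformation with $k$ even is
monotone for every $H$, and that this fails for each odd $k$. In the last
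section we treat the other extreme: for a connected bipartite graph $H$, the
star is maximal for all $n$ if and only if $H$ has a matching covering one of
its vertex classes.

\vspace{5pt}
Our basic tool is reflection. Bollob\'as and Tyomkyn reflect a part of a walk in
the midpoint of $p_0\dots p_k$. Reflecting whole components of the complement of
a level set is standard in the study of random homomorphisms into $\Z$; see
\cite{bhm} for this model and \cite{zhu} for a recent use of the device. From
\cite{cl} we take the plan of treating trees with at least four leaves by a
separate lower bound, linear in $n$. The recursions and Markov chains used
there need $H$ to be a tree, and our arguments are different.

\vspace{5pt}
The dual problem, in which the target is fixed and the source runs over the
trees of a given order, behaves differently. There the star is always maximal
\cite{sid}, while the path need not be minimal; see \cite{cl,gmmnr,gmnr}.

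\section{Notation and conventions}
All graphs are finite and simple, and logarithms are to base $2$. A {\em leaf}
is a vertex of degree one and a {\em branch vertex} is a vertex of degree at
least three. A {\em leg} of a tree is a path from a branch vertex to a leaf
whose interior vertices have degree two. We write $e(T)$ for the number of edges
of a tree $T$, and $D(T)$ for the sum of the distances between all pairs of its
vertices.

Call $H$ {\em non-trivial} if it is connected, bipartite and has at least three
vertices. A {\em height function} on such a graph is a map
$f\colon V(H)\to\Z$ with $|f(u)-f(v)|=1$ for every edge $uv$. It is
{\em normalized} if it vanishes at a vertex $v_0$ fixed in advance. Let $N(H)$
be the number of normalized height functions. Considering a spanning tree of
$H$, we see that
\begin{equation}\label{eq:N}
N(H)\le 2^{|V(H)|-1}.
\end{equation}
Exactly $\max\{0,n-(\max f-\min f)\}$ translates of $f$ take their values in
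$\{1,\dots,n\}$. We always have $\max f-\min f\ge1$. Some $f$ has
$\max f-\min f=2$, since one vertex class of $H$ has at least two vertices.
Hence, for non-trivial $H$ and $n\ge2$,
\begin{equation}\label{eq:path}
\hom(H,P_n)<(n-1)N(H).
\end{equation}

\section{Reflections}
We begin with the KC-transformation itself.

\begin{theorem}\label{thm:kc}
If $T'$ is obtained from a tree $T$ by a KC-transformation along a path of even
length, then $\hom(H,T')\ge\hom(H,T)$ for every graph $H$.
\end{theorem}

This is the case of the next lemma in which everything off the path is attached
to $p_0$.

\begin{lemma}\label{lem:reflect}
Let $P=p_0\dots p_k$ be a path of even length $k\ge2$ in a tree $T'$, and
suppose that none of $p_{k/2},\dots,p_k$ has a neighbour outside $P$. Split the
components of $T'-V(P)$ into two families, with vertex sets $A$ and $B$. Obtain
$T$ from $T'$ by replacing each edge $p_iv$ with $v\in B$ by $p_{k-i}v$.
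\begin{enumerate}
\item[(i)] For every graph $H$ we have $\hom(H,T)\le\hom(H,T')$.
\item[(ii)] This inequality is strict if $H$ is non-trivial and $p_0$ has
neighbours in both $A$ and $B$ in $T'$.
\item[(iii)] If $A$ and $B$ are non-empty, then $D(T)>D(T')$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Put $c=p_{k/2}$ and $Q=\{p_0,\dots,p_{k/2-1}\}$. Fix an
independent set $S$ of $H$, possibly empty. We compare the numbers of
homomorphisms under which the preimage of $c$ is exactly $S$. For a component
$K$ of $H-S$ and a set $C\subseteq A\cup B$, let $\mathcal{H}_K(C)$ be the set
of homomorphisms from $K$ to $T'[Q\cup C]$ which send every vertex with a
neighbour in $S$ to $p_{k/2-1}$.

The components of $T-c$ are $T'[Q\cup A]$ and a mirror image of $T'[Q\cup B]$.
Those of $T'-c$ are $T'[Q\cup A\cup B]$ and a mirror image of $T'[Q]$. So the
numbers to be compared are
\[
\prod_K\bigl(|\mathcal{H}_K(A)|+|\mathcal{H}_K(B)|\bigr)
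\quad\text{and}\quad
\prod_K\bigl(|\mathcal{H}_K(A\cup B)|+|\mathcal{H}_K(\emptyset)|\bigr).
\]
Now $\mathcal{H}_K(A)$ and $\mathcal{H}_K(B)$ are subsets of
$\mathcal{H}_K(A\cup B)$ with intersection $\mathcal{H}_K(\emptyset)$. Thus each
factor of the first product is at most the corresponding factor of the second,
and summing over $S$ gives (i).

For (ii), take $S=\emptyset$, so that $K=H$. Map one class of $H$ to $p_0$ and
the other onto two neighbours of $p_0$, one in $A$ and one in $B$. This element
of $\mathcal{H}_K(A\cup B)$ lies in neither $\mathcal{H}_K(A)$ nor
$\mathcal{H}_K(B)$.

For (iii), the sums of the distances within $V(P)\cup A$ and within
$V(P)\cup B$ are the same in both trees. Every distance between $A$ and $B$ is
larger in $T$, since $k-i-j>|i-j|$ whenever $i,j<k/2$. \qed

\vspace{5pt}
Theorem~\ref{thm:kc} fails for every odd length $k$. Indeed, let $T$ and $H$ be
paths of length $k$ with $3$ and $m$ leaves, respectively, attached to each end.
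Then $\hom(H,T)\ge16^m$. The transform $T'$ has one vertex of degree $7$, and
its other degrees are at most $2$. The two branch vertices of $H$ are at odd
distance and so have distinct images, whence $\hom(H,T')=O(14^m)$ as
$m\to\infty$.

\section{Forks}
In this section we deal with the tree left open by Csikv\'ari and Lin.

\begin{theorem}\label{thm:fork}
If $n\ge6$ is even and $H$ is non-trivial, then $\hom(H,Y_n)>\hom(H,P_n)$.
\end{theorem}

If $H=K_{1,m}$ with $m\ge2$, then the difference of the two sides is
$3^m+1-2^{m+1}>0$. For the rest of the section we assume that $H$ is not a star.
Then no two leaves of $H$ are adjacent, and every non-leaf has a neighbour which
is a non-leaf. Let $\ell(v)$ be the number of leaves adjacent to $v$, and put
\[
\kappa(v)=\begin{cases}2&\text{if }\ell(v)\le1,\\
1&\text{if }\ell(v)\ge2.\end{cases}
\]

Label the vertices of $P_n$ by $3-n,\dots,-1,0,1,2$. Let $X$ and $X'$ be the
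vertex classes of $H$, and let $\Omega$ be the set of homomorphisms from $H$ to
$P_n$ which are odd on $X$. Since $n$ is even, the map $f\mapsto5-n-f$ is a
bijection from $\Omega$ to the set of homomorphisms which are odd on $X'$. In
particular, $\hom(H,P_n)=2|\Omega|$.

We obtain $Y_n$ from $P_n$ by deleting the vertex $2$ and duplicating the vertex
$1$. Choose $f\in\Omega$ uniformly at random and put $t=|f^{-1}(1)|$. The number
of homomorphisms from $H$ to $Y_n$ which send $X$ into the class of the
duplicated vertex is $\rho|\Omega|$, where
\[
\rho=\E\bigl(2^{t}\,\mathbf{1}\{f^{-1}(2)=\emptyset\}\bigr).
\]
Define $\rho'$ in the same way with $X$ and $X'$ interchanged, so that
$\hom(H,Y_n)=(\rho+\rho')|\Omega|$. We shall bound $\log\rho$ from below by a
quantity which changes sign under this interchange.

\begin{lemma}\label{lem:rho}
We have
\[
2\log\rho\ \ge\ \sum_{v\in X}\kappa(v)\,\Prob\bigl(f(v)=3-n\bigr)
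-\sum_{u\in X'}\kappa(u)\,\Prob\bigl(f(u)=2\bigr).
\]
The inequality is strict if $\ell(v)=0$ for some $v\in X$.
\end{lemma}

\textbf{Proof.} Write $\beta(u)=\Prob(f(u)=2)$. Sums over $v$ will run over $X$,
and sums over $u$ over $X'$. We prove two lower bounds on $\log\rho$ and add
them.

\vspace{5pt}
\textbf{Step 1. Two formulae for $\rho$.}
Call $u\in X'$ {\em exposed} if all its neighbours have height $1$. Let $L$ be
the number of exposed leaves and $M$ the number of exposed non-leaves. Thus $L$
is the sum of $\ell(v)$ over the vertices $v$ of height $1$.

The restriction of $f$ to $X$ determines $t$, $L$ and $M$. Given this
restriction, the heights in $X'$ are independent. An exposed vertex has height
$0$ or $2$ with equal probability, and no other vertex can have height $2$.
Writing $\mathcal{E}$ for the event that no non-leaf has height $2$, we obtain
\begin{equation}\label{eq:rho}
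\rho=\E\,2^{t-L-M}=\E\bigl(2^{t-L}\,\mathbf{1}_{\mathcal{E}}\bigr)
\end{equation}
and
\begin{equation}\label{eq:LM}
\E(L+M)=2\sum_u\beta(u).
\end{equation}

\vspace{5pt}
\textbf{Step 2. Pieces.}
Delete from $H$ all non-leaves of height $0$, and call the components of the
remaining graph {\em pieces}. They depend only on the function $|f|$. A leaf of
height $0$ lies in the same piece as its neighbour, so $f$ does not vanish
identically on any piece. A path from a vertex of positive height to one of
negative height contains a non-leaf of height $0$. Hence each piece is either
{\em positive} ($f\ge0$ on it) or {\em negative} ($f\le0$ on it), and not both.

Call a piece {\em free} if $|f|\le2$ on it. A piece which is not free must be
negative. Since $3-n\le-2$, changing the sign of $f$ on a free piece gives
another element of $\Omega$. Therefore, {\em given $|f|$, the signs of the free
pieces are independent and uniform.}

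A free piece is {\em large} if it contains a non-leaf with $|f|=2$, and
{\em small} otherwise. In a small piece every vertex of even height is a leaf.
So a small piece consists of one vertex $v\in X$ with $|f(v)|=1$, its
{\em centre}, together with the $\ell(v)$ leaves adjacent to $v$. The
probability that $v$ is the centre of a positive small piece is
\[
\sigma(v)=\Prob\bigl(f(v)=1\text{ and all non-leaves adjacent to $v$ have
height }0\bigr).
\]
Let $\mathcal{L}$ be the family of positive large pieces, and put
$\Lambda=\E|\mathcal{L}|$. As the signs are uniform, $v$ is the centre of a
small piece with probability $2\sigma(v)$, and the expected number of large
pieces is $2\Lambda$.

For a piece $K$, let $t_K$ be the number of its vertices with $|f|=1$, and let
$L_K$ be the sum of $\ell(v)$ over these vertices. Then $t$ and $L$ are the sums
of $t_K$ and $L_K$ over the positive pieces. A small piece with centre $v$ has
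$t_K=1$ and $L_K=\ell(v)$. Finally, put
\[
a(\ell)=\log\frac{1+2^{1-\ell}}{2}.
\]

\vspace{5pt}
\textbf{Step 3. The first bound.}
The event $\mathcal{E}$ says that all large pieces are negative. So the
conditional expectation of $2^{t-L}\mathbf{1}_{\mathcal{E}}$ given $|f|$ is a
product, with a factor $1/2$ for each large piece and a factor $2^{a(L_K)}$ for
each small piece $K$. By \eqref{eq:rho} and Jensen's inequality,
\begin{equation}\label{eq:first}
\log\rho\ \ge\ 2\sum_v\sigma(v)\,a(\ell(v))-2\Lambda.
\end{equation}

\vspace{5pt}
\textbf{Step 4. The second bound.}
Fix $|f|$, and write $\E_0$ for the expectation over the signs. Let
$\mathcal{S}$ be the family of small pieces with $L_K\ge1$. Write
$t-L-M=R_1+R_2$, where
\[
R_1=\sum_{\substack{K\in\mathcal{S}\\K\text{ positive}}}(1-L_K),
\qquad
R_2=\sum_{\substack{K\notin\mathcal{S}\\K\text{ positive}}}(t_K-L_K)-M.
\]
Let $\E_1$ be the expectation when each choice of signs has probability
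proportional to $2^{R_1}$. The signs are then still independent. A piece
$K\in\mathcal{S}$ is positive with probability
$2^{1-L_K}/(1+2^{1-L_K})\le1/2$, and the other free pieces are positive with
probability $1/2$. Turning a piece of $\mathcal{S}$ from positive to negative
shrinks $f^{-1}(1)$, so it cannot increase $M$ and cannot decrease $R_2$. Hence
$\E_1R_2\ge\E_0R_2$, and by Jensen's inequality
\[
\log\E_0\,2^{R_1+R_2}=\log\E_0\,2^{R_1}+\log\E_1\,2^{R_2}
\ \ge\ \sum_{K\in\mathcal{S}}a(L_K)+\E_0R_2.
\]
Average over $|f|$, using \eqref{eq:rho} and Jensen's inequality once more. This
gives
\begin{equation}\label{eq:mid}
\log\rho\ \ge\ 2\sum_{\ell(v)\ge1}\sigma(v)\,a(\ell(v))
+\sum_{\ell(v)=0}\sigma(v)+\E\sum_{K\in\mathcal{L}}(t_K-L_K)-\E M.
\end{equation}
By \eqref{eq:LM},
\begin{equation}\label{eq:LK}
\E\sum_{K\in\mathcal{L}}L_K+\E M=2\sum_u\beta(u)-\sum_v\sigma(v)\ell(v).
\end{equation}

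Suppose that $K\in\mathcal{L}$ contains exactly $j$ vertices $u$ with $f(u)=2$
and $\ell(u)\ge2$. We claim that $t_K\ge j+2$. All neighbours of a vertex of
height $2$ in $K$ have height $1$ and lie in $K$. If $j=0$, the claim follows
because $K$ contains a non-leaf of height $2$. If $j\ge1$, the $j$ vertices are
adjacent to at least $2j$ distinct leaves and to at least one non-leaf, so
$t_K\ge2j+1\ge j+2$. Every $u$ with $f(u)=2$ and $\ell(u)\ge2$ lies in a member
of $\mathcal{L}$, and therefore
\begin{equation}\label{eq:tK}
\E\sum_{K\in\mathcal{L}}t_K\ \ge\ 2\Lambda+\sum_{\ell(u)\ge2}\beta(u).
\end{equation}
Substituting \eqref{eq:LK} and \eqref{eq:tK} into \eqref{eq:mid}, we get
\begin{equation}\label{eq:second}
\log\rho\ge\sum_{\ell(v)=0}\sigma(v)
+\sum_{\ell(v)\ge1}\sigma(v)\bigl(\ell(v)+2a(\ell(v))\bigr)
+2\Lambda-\sum_u\kappa(u)\beta(u).
\end{equation}

\vspace{5pt}
\textbf{Step 5. The sum of the bounds.}
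When we add \eqref{eq:first} and \eqref{eq:second}, the terms in $\Lambda$
cancel, leaving
\begin{equation}\label{eq:sum}
2\log\rho\ \ge\ \sum_v\sigma(v)\,\varphi(\ell(v))-\sum_u\kappa(u)\beta(u),
\end{equation}
where $\varphi(0)=1+2a(0)$ and $\varphi(\ell)=\ell+4a(\ell)$ for $\ell\ge1$.
Using $\log(1+x)\ge x$ for $0\le x\le1$, we find that
\[
\varphi(0)=\log\frac92>2,\quad\varphi(1)=1,\quad
\varphi(2)=\log\frac{81}{64}>\frac14,\quad
\varphi(3)=\log\frac{625}{512}>\frac18,
\]
and $\varphi(\ell)=\ell-4+4\log(1+2^{1-\ell})>2^{-\ell}$ for $\ell\ge4$. Thus
\begin{equation}\label{eq:phi}
\varphi(\ell(v))\ge\kappa(v)\,2^{-\ell(v)},
\end{equation}
with strict inequality when $\ell(v)=0$.

It remains to compare the two ends of $P_n$. We claim that for $v\in X$
\begin{equation}\label{eq:ends}
\Prob\bigl(f(v)=3-n\bigr)\le2^{-\ell(v)}\sigma(v).
\end{equation}
By Step 1, the right-hand side is the probability that $f(v)=1$ and all
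neighbours of $v$ have height $0$. Let $f(v)=3-n$, put $c=2-n/2\in\Z$, and let
$C$ be the component of $v$ in $H-f^{-1}(c)$. On $C$ we have $3-n\le f<c$. The
neighbours of $v$ have height $4-n<c$, so they lie in $C$. Replace $f$ by
$4-n-f$ on $C$. This is a reflection in the level $c$, and the new values lie in
$(c,1]$. We get an element of $\Omega$ in which $v$ has height $1$ and its
neighbours have height $0$. The set $f^{-1}(c)$ is unchanged, so $C$ and $f$ can
be recovered. This injection proves \eqref{eq:ends}.

The lemma follows from \eqref{eq:sum}, \eqref{eq:phi} and \eqref{eq:ends}. For
the strictness, note that $\sigma(v)>0$ for all $v\in X$, since the indicator
function of $X$ belongs to $\Omega$. \qed

\vspace{10pt}
\textbf{Proof of Theorem~\ref{thm:fork}.} Apply Lemma~\ref{lem:rho} also with
$X$ and $X'$ interchanged, taking $5-n-f$ as the random homomorphism. This gives
\[
2\log\rho'\ \ge\ \sum_{u\in X'}\kappa(u)\,\Prob\bigl(f(u)=2\bigr)
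-\sum_{v\in X}\kappa(v)\,\Prob\bigl(f(v)=3-n\bigr).
\]
Some vertex of $H$ is adjacent to no leaf: take a leaf if there is one, and any
vertex otherwise. So at least one of the two inequalities is strict, and adding
them yields $\rho\rho'>1$. Consequently
\[
\hom(H,Y_n)=(\rho+\rho')|\Omega|\ge2\sqrt{\rho\rho'}\,|\Omega|
>2|\Omega|=\hom(H,P_n),
\]
as claimed. \qed

\section{Trees with short legs}
Call a tree {\em bushy} if it has at least four leaves and all its legs have
length one. For these trees there is a bound which, by \eqref{eq:path}, is
stronger than we need.

\begin{theorem}\label{thm:bushy}
If $T$ is bushy and $H$ is non-trivial, then $\hom(H,T)\ge e(T)N(H)$.
\end{theorem}

For $k\ge3$, let the {\em double fork} $F_k$ be obtained from the path
$0,1,\dots,k$ by duplicating both endvertices. It has $k+2$ edges. The bushy
trees with exactly four leaves are $K_{1,4}$ and the double forks.

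\begin{lemma}\label{lem:double}
If $k\ge3$ and $H$ is non-trivial, then
\begin{enumerate}
\item[(i)] $\hom(H,F_k)\ge(k+2)N(H)$;
\item[(ii)] $\hom(H,F_k)-\hom(H,K_{1,3})\ge(k-1)N(H)$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Fix a spanning tree of $H$, and let $d(v)$ be the degree of $v$
in it. For a height function $g$ with values in $\{0,\dots,k\}$, put
$Z(g)=g^{-1}(\{0,k\})$. Then $g$ lifts to exactly $2^{|Z(g)|}$ homomorphisms
into $F_k$. The set $Z(g)$ is independent, so deleting it from the spanning tree
leaves $1+\sum_{v\in Z(g)}(d(v)-1)$ components. This is an upper bound for the
number $c(g)$ of components of $H-Z(g)$, and hence
\begin{equation}\label{eq:comp}
|Z(g)|-c(g)\ \ge\ -1+\sum_{v\in Z(g)}(2-d(v)).
\end{equation}

Given a normalized height function $f$ and a residue $s$ modulo $2k$, let
$g_{f,s}(v)$ be the distance from $f(v)+s$ to $2k\Z$. This is a height function
with values in $\{0,\dots,k\}$. Each $g$ arises from at most $2^{c(g)}$ pairs
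$(f,s)$. Indeed, if $g_{f,s}=g$, then $f+s\equiv\pm g\pmod{2k}$, where the sign
is immaterial on $Z(g)$ and constant on each component of $H-Z(g)$. Moreover,
the function $f+s$ modulo $2k$ determines both $s$ and $f$, since $H$ is
connected and $2k>2$.

The set $Z(g_{f,s})$ consists of the vertices with $f(v)+s\equiv0\pmod k$. So
the integers
\[
x_{f,s}=\sum_{v\in Z(g_{f,s})}(2-d(v))
\]
satisfy $x_{f,s+k}=x_{f,s}$ and
\[
\sum_{s=0}^{k-1}x_{f,s}=\sum_{v\in V(H)}(2-d(v))=2.
\]
Share the lifts of each $g$ equally among the pairs $(f,s)$ with $g_{f,s}=g$. By
\eqref{eq:comp}, the share of $(f,s)$ is at least $2^{x_{f,s}-1}$. Since
$2^x\ge1+x$ for every integer $x$,
\[
\hom(H,F_k)\ \ge\ \sum_f\sum_{s=0}^{k-1}2^{x_{f,s}}\ \ge\ (k+2)N(H).
\]
This is (i).

The vertices $1$ and $2$ and the two copies of $0$ span a $K_{1,3}$ in $F_k$. So
the left-hand side of (ii) counts the lifts of those $g$ with $\max g\ge3$. Fix
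$f$, and call $s$ {\em good} if $\max g_{f,s}\ge3$. If $s$ is not good, then the
values of $f+s$, which form an interval of at least two integers, lie in a
single translate of $\{-2,\dots,2\}$ by a multiple of $2k$. Hence at least
$2k-4$ residues are good.

For $0\le s<k$, let $w_s\in\{0,\frac12,1\}$ be half the number of good residues
among $s$ and $s+k$. We claim that
\[
w_s\,2^{x_{f,s}}\ge w_s+\tfrac12x_{f,s}.
\]
If $w_s\ne0$, this holds because $2^x-1\ge x$ for integers $x\ge0$, and
$0>2^x-1\ge x/2$ for integers $x<0$. If $w_s=0$, then $Z(g_{f,s})$ is empty,
since any of its vertices would have height $k$ in $g_{f,s}$ or in $g_{f,s+k}$.
So $x_{f,s}=0$, and the claim holds again. The total share of the pairs $(f,s)$
with $s$ good is therefore at least
\[
\sum_{s=0}^{k-1}w_s\,2^{x_{f,s}}\ \ge\ \frac{2k-4}{2}+1=k-1.
\]
Summing over $f$ gives (ii). \qed

\vspace{10pt}
\textbf{Proof of Theorem~\ref{thm:bushy}.} Let the classes of $H$ have sizes $a$
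and $b$, so that $\hom(H,K_{1,m})=m^a+m^b$. By \eqref{eq:N},
\[
4^{a-1}+4^{b-1}\ge2^{a+b-1}\ge N(H).
\]
It follows that $\hom(H,K_{1,4})\ge4N(H)$ and, as $4^j-3^j\ge4^{j-1}$ for
$j\ge1$, that
\begin{equation}\label{eq:claw}
\hom(H,K_{1,4})-\hom(H,K_{1,3})\ge N(H).
\end{equation}

We use induction on the number of leaves of $T$. The bound for $K_{1,4}$ and
Lemma~\ref{lem:double}(i) cover the case of four leaves, so suppose that there
are at least five.

\vspace{5pt}
\textbf{Case 1.} Some leaf $z$ is adjacent to a vertex of degree at least four.
Then $T-z$ is bushy and has fewer leaves. Since $z$ is a leaf of a copy of
$K_{1,4}$ in $T$, inequality \eqref{eq:claw} shows that at least $N(H)$
homomorphisms use $z$. Now apply the induction hypothesis to $T-z$.

\vspace{5pt}
\textbf{Case 2.} Every leaf is adjacent to a vertex of degree three. Then $T$ is
not a star, so it has at least two branch vertices. Let $y$ be an endvertex of
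the smallest subtree containing all branch vertices. All but one of the edges at
$y$ begin legs, so $y$ has degree three and is adjacent to two leaves. Let $x$
be the nearest other branch vertex. The $x$--$y$ path, the two leaves at $y$ and
two further neighbours of $x$ form a copy $F$ of some $F_k$.

Delete from $T$ the $k-1$ vertices of $F$ which lie outside the $K_{1,3}$
centred at $x$ in $F$. The resulting tree $T^-$ is bushy and has one leaf fewer
than $T$. A homomorphism into $F$ whose image is not contained in this $K_{1,3}$
is not a homomorphism into $T^-$. By Lemma~\ref{lem:double}(ii) and the
induction hypothesis,
\[
\hom(H,T)\ge\hom(H,T^-)+(k-1)N(H)\ge e(T)N(H).
\]
This completes the induction. \qed

\section{General graphs}
We are now ready for the main result.

\begin{theorem}\label{thm:main}
Let $G\ne K_{1,3}$ be a connected graph of order $n$. Then
\[
\hom(H,G)\ge\hom(H,P_n)
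\]
for every graph $H$. If $H$ is bipartite and has a vertex of degree at least
two, then equality holds only for $G=P_n$.
\end{theorem}

\begin{corollary}
The conjecture of Csikv\'ari and Lin is true: if $T$ is a tree of order
$n\ge5$, then $\hom(H,T)\ge\hom(H,P_n)$ for every tree $H$.
\end{corollary}

\textbf{Proof of Theorem~\ref{thm:main}.} If $H$ is not bipartite, then
$\hom(H,P_n)=0$. The count is multiplicative over the components of $H$, and the
inequality is clear for $K_1$ and $K_2$. So it suffices to prove strict
inequality when $H$ is non-trivial and $G\ne P_n$. Adding an edge to $G$
strictly increases $\hom(H,G)$, as $H$ can be mapped onto that edge. Every
connected graph of order at most four other than $K_{1,3}$ has a spanning path.
Hence we may assume that $G$ is a tree and $n\ge5$.

Call a tree $T$ of order $n$ {\em bad} if $T\ne P_n$ and
$\hom(H,T)\le\hom(H,P_n)$. Suppose that there is a bad tree, and choose one,
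$T$, with $D(T)$ as large as possible.

\vspace{5pt}
\textbf{Case 1.} $T$ has a leg $P=p_0\dots p_k$ of even length, where $p_0$ is
the branch vertex. Then $T-V(P)$ has at least two components, all attached to
$p_0$. Move one of them to $p_k$, and call the new tree $T^*$. By
Lemma~\ref{lem:reflect}, $\hom(H,T^*)<\hom(H,T)\le\hom(H,P_n)$ and
$D(T^*)>D(T)$. In particular $T^*\ne P_n$, so $T^*$ is bad, contrary to the
choice of $T$.

\vspace{5pt}
\textbf{Case 2.} $T$ has a leg $p_1\dots p_k$ of odd length $k-1\ge3$, where
$p_1$ is the branch vertex. If $p_1$ has degree three and both its neighbours
off the leg are leaves, then $T=Y_n$ with $n=k+2\ge6$ even, contradicting
Theorem~\ref{thm:fork}. Otherwise we can choose a neighbour $p_0$ of $p_1$ off
the leg such that, for $P=p_0p_1\dots p_k$, the graph $T-V(P)$ has at least two
components. They are all attached to $p_0$ or $p_1$, and at least one is
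attached to $p_1$. Move one such component from $p_1$ to $p_{k-1}$. The new tree
$T^*$ is not a path, since $p_{k-1}$ has degree three in it. As $k\ge4$ is even,
Lemma~\ref{lem:reflect} shows that $T^*$ is bad and $D(T^*)>D(T)$, again a
contradiction.

\vspace{5pt}
\textbf{Case 3.} All legs of $T$ have length one. Since $T$ is neither a path
nor $K_{1,3}$, it is bushy. By Theorem~\ref{thm:bushy} and \eqref{eq:path},
\[
\hom(H,T)\ge(n-1)N(H)>\hom(H,P_n).
\]
This last contradiction proves the theorem. \qed

\vspace{5pt}
Neither hypothesis of Theorem~\ref{thm:main} can be dropped. If $H$ is an edge
with four leaves attached to each end, then
\[
\hom(H,K_{1,3})=2\cdot3^5<2\cdot4^4\le\hom(H,P_4).
\]
If $H$ is not bipartite, or has maximum degree at most one, then all trees of
order $n$ receive the same number of homomorphisms from $H$.

\section{Stars}
Csikv\'ari and Lin~\cite{cl} observed that the star need not maximize
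$\hom(H,T)$. There is a simple criterion for when it does.

\begin{theorem}\label{thm:star}
Let $H$ be a connected bipartite graph with classes $X$ and $X'$, where
$1\le|X|\le|X'|$. If $H$ has a matching covering $X$, then
\[
\hom(H,T)\le\hom(H,K_{1,n-1})
\]
for every $n\ge2$ and every tree $T$ of order $n$. If $H$ has no such matching,
then for every sufficiently large $n$ this inequality fails for some tree $T$ of
order $n$.
\end{theorem}

\textbf{Proof.} Put $a=|X|$, $b=|X'|$ and $m=n-1$, so that
$\hom(H,K_{1,n-1})=m^a+m^b$.

Suppose that the matching exists. Let $U_1$ and $U_2$ be the classes of $T$, and
let $\Delta_i$ be the largest degree in $U_i$. Consider the homomorphisms which
send $X$ into $U_i$. There are at most $m$ choices for the image of each edge of
the matching. Each of the other $b-a$ vertices has a neighbour in $X$, and so
has at most $\Delta_i$ possible images. Hence
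\[
\hom(H,T)\le m^a\bigl(\Delta_1^{b-a}+\Delta_2^{b-a}\bigr).
\]
Two vertices share at most one edge, so $\Delta_1+\Delta_2\le m+1$. As
$\Delta_1,\Delta_2\ge1$, convexity gives
$\Delta_1^{b-a}+\Delta_2^{b-a}\le m^{b-a}+1$, as required.

Suppose now that no matching covers $X$. By K\"onig's theorem, $H$ has a vertex
cover of size at most $a-1$, and hence an independent set $I$ of size $b+1$. Let
$T$ consist of an edge $xx'$ with at least $q=\lfloor(n-2)/2\rfloor$ leaves
attached to each end. Send $X\setminus I$ to $x$ and $X'\setminus I$ to $x'$.
Send each vertex of $X\cap I$ to any leaf at $x'$, and each vertex of $X'\cap I$
to any leaf at $x$. All these maps are homomorphisms, so
$\hom(H,T)\ge q^{b+1}$, which exceeds $m^a+m^b$ for large $n$. \qed

\vspace{5pt}
Paths and even cycles have a matching covering the smaller class, and so do all
trees with at most one branch vertex. Thus Theorems~\ref{thm:main}
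and~\ref{thm:star} include the extremal results of \cite{bt,csik,cl} for these
graphs. (For $n=4$ the path and the star are the only trees, and
Theorem~\ref{thm:star} compares them.) We have not determined the graphs $H$ for
which every single KC-transformation along a path of odd length is monotone. By
Theorem~\ref{thm:star}, if such a graph is connected and bipartite, then it must
have a matching covering its smaller class.

\end{document}
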